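\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\LS}{\mathsf{L}}
\newcommand{\RS}{\mathsf{R}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Sequence spaces with only one shift property]{Sequence spaces with only one shift property and applications to Calder\'on couples of rearrangement invariant spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Kalton's left-shift and right-shift properties are not equivalent, by constructing a uniformly convex sequence lattice that has the first and fails the second. The construction nests a finite-dimensional norm which, like the norm of a Garling space, treats the two ends of a vector differently. It follows that there is a rearrangement invariant space $X$ such that $(X,L_\infty)$ is a Calder\'on couple while $(L_1,X)$ is not, and another one for which the opposite happens.
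\end{abstract}

\maketitle

\section{Introduction and background}

\noindent Let $E$ be a \textit{sequence lattice} on an interval $A$ of $\ZZ$, that is, the completion of $c_{00}(A)$ under a norm for which $|x|\le|y|$ implies $\Vert x\Vert\le\Vert y\Vert$. Consider all finite families of nonzero vectors in $c_{00}(A)$ with
\begin{equation}\label{Interlaced}
x_1<y_1<x_2<y_2<\dots<x_N<y_N,\qquad \Vert x_k\Vert=\Vert y_k\Vert,
\end{equation}
where $x<y$ means $\max\supp x<\min\supp y$. The \textit{shift constants} of $E$ are the suprema over these families
\[
\LS(E)=\sup\frac{\Vert\sum_k x_k\Vert}{\Vert\sum_k y_k\Vert},\qquad
\RS(E)=\sup\frac{\Vert\sum_k y_k\Vert}{\Vert\sum_k x_k\Vert}.
\]
The lattice has the \textit{left-shift property} (LSP) if $\LS(E)<\infty$, and the \textit{right-shift property} (RSP) if $\RS(E)<\infty$.

Kalton \cite{Kalton1993} introduced these properties to decide which pairs of rearrangement invariant (r.i.) spaces are Calder\'on couples. For an r.i.\ space $X$ on $[0,1]$, let $E_X$ be the lattice on the negative integers normed by $\Vert\sum_j\xi_j\chi_{[2^j,2^{j+1})}\Vert_X$. The space $X$ is \textit{stretchable} if $E_X$ has the RSP, \textit{compressible} if $E_X$ has the LSP, and \textit{elastic} if it has both. The next theorem summarizes the known facts that frame our problem.

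\begin{theorem}[see \cite{Kalton1993,CJT}]\label{Known}\
\begin{itemize}
\item[(a)] A sequence lattice has the LSP if and only if its K\"othe dual has the RSP.
\item[(b)] The spaces $\ell_p$ and Tsirelson's space have both properties.
\item[(c)] Let $X$ and $Y$ be r.i.\ spaces on $[0,1]$ whose Boyd indices satisfy $q_X<p_Y$. Then $(X,Y)$ is a Calder\'on couple if and only if $X$ is stretchable and $Y$ is compressible.
\item[(d)] An Orlicz space on $[0,1]$ with the $\Delta_2$-condition is stretchable if and only if it is compressible.
\end{itemize}
\end{theorem}

The two properties play different roles in (c), but they coincide in the examples in (b) and throughout the class in (d). Whether one of them can hold without the other was left open in \cite{Kalton1993}. The lack of an example was noted again by Casazza and Kalton \cite{CK1996} in their work on unconditional finite-dimensional decompositions and, as far as we know, the question has remained unanswered. We prove that the two properties are different, even for lattices that are close to $\ell_2$ in the sense of convexity and concavity. Below, $\tau^k$ is the translation $\ee_j\mapsto\ee_{j+k}$, with $\ee_j=0$ for $j\le0$.

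\begin{theorem}\label{MainTheorem}
Let $\delta>0$ and $1<r<2<s<\infty$. There is a sequence lattice $E$ on $\NN$, with normalized unit vectors, such that:
\begin{itemize}
\item[(a)] $\LS(E)\le1+\delta$ and $\RS(E)=\infty$, while $\RS(E^*)\le1+\delta$ and $\LS(E^*)=\infty$.
\item[(b)] $E$ is $r$-convex and $s$-concave with constants one. In particular, it is uniformly convex and uniformly smooth.
\item[(c)] $\Vert\tau^k\colon E\to E\Vert\le|k|+e^{\sqrt{|k|}}$ for all $k\in\ZZ$.
\end{itemize}
\end{theorem}

A similar left--right asymmetry appears in the proof by Albiac, Ansorena, Dilworth and Kutzarova \cite{AADK} that Garling sequence spaces are not superreflexive. Their Lemma~2.3 produces a block that costs almost nothing when it is attached at one end of a vector and contributes its full weight at the other end. Their Proposition~2.5 repeats this at many scales, so that a bounded discrepancy becomes unbounded. Garling spaces themselves have neither shift property: by Zippin's theorem \cite[Theorem 2.a.9]{LT1}, a subsymmetric basis with the LSP or the RSP spans $c_0$ or some $\ell_p$. We build one-sided concatenation into a small perturbation of the Euclidean norm of $\RR^n$, and nest this norm $n$ times. A light coordinate gains weight when it moves to the right and becomes the first coordinate of a cell. These gains can be collected at all scales at once, whereas the total gain from moves to the left stays bounded.

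Two ingredients are borrowed. We describe lattice norms by entropy functionals, as in the work of Gillespie \cite{Gillespie}, Kalton \cite{Kalton1992}, and Odell and Schlumprecht \cite{OS}. Our test vectors consist of interleaved layers at many scales, a pattern used by Kutzarova and Lin \cite{KL} in Schlumprecht's space.

Theorem~\ref{MainTheorem} is proved in Section~\ref{Main}. Section~\ref{Couples} transfers it to function spaces, where it shows that Theorem~\ref{Known}(d) does not extend to general r.i.\ spaces.

We follow \cite{LT1,LT2} for unexplained terminology. Scalars are real, and r.i.\ spaces are assumed to have the Fatou property. The cone of non-negative elements of $c_{00}(A)$ is denoted by $\MM(A)$. We regard its members as measures, and $|\mu|$ is the total mass of $\mu$. Thus $\ee_a$ is both a unit vector and a point mass. We write $x\preceq y$ if $\max\supp x\le\min\supp y$ or if one of the two vectors is zero. In a chain $x\preceq y\preceq\cdots$, the relation is required between each term and all later ones.

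\section{Lattices with one-sided shift estimates}\label{Main}

\noindent We will obtain Theorem~\ref{MainTheorem} by taking the $\ell_2$-sum of the following finite-dimensional lattices.

\begin{theorem}\label{Finite}
Let $0<\varepsilon<1/26$ and let $n\ge8$ be even. There is a sequence lattice $F_n$ on an interval of $2n^{n+2}$ integers, with normalized unit vectors, such that
\[
\LS(F_n)\le e^{22\varepsilon}\quad\text{and}\quad \RS(F_n)\ge e^{-2\varepsilon}n^{\varepsilon/500}.
\]
Moreover, $\Vert\tau^kx\Vert\le e^{\sqrt{|k|}}\Vert x\Vert$ whenever $x$ and its translate by $k$ are both supported in that interval.
\end{theorem}

The first two lemmas turn the computation of shift constants into a linear problem. The \textit{entropy} of $\mu\in\MM(A)$ is
\[
H(\mu)=\sum_{a\in\supp\mu}\mu(a)\log\frac{|\mu|}{\mu(a)}.
\]
It is non-negative, positively homogeneous and concave, hence superadditive and increasing. It is at most $|\mu|\log d$ if $\mu$ has at most $d$ atoms. If $(A_i)$ is a partition of $A$, then
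\begin{equation}\label{Grouping}
H(\mu)=H\bigl((\mu(A_i))_i\bigr)+\sum_iH(\mu|_{A_i}).
\end{equation}
The standard upper bound for the entropy of a mixture gives, for $\nu\ne0$,
\begin{equation}\label{Mixing}
0\le H(\mu+\nu)-H(\mu)-H(\nu)\le|\nu|\log\frac{e\,|\mu+\nu|}{|\nu|}.
\end{equation}

By a \textit{functional} on $A$ we mean a positively homogeneous map $G\colon\MM(A)\to\RR$ that vanishes on point masses and is continuous on $\MM(S)$ for each finite $S\subseteq A$. Put $N_G(0)=0$ and, for $0\ne x\in c_{00}(A)$,
\[
\log N_G(x)=\max\bigl\{\langle\mu,\log|x|\rangle+G(\mu)\colon\mu\in\MM(\supp x),\ |\mu|=1\bigr\}.
\]
A measure attaining the maximum is \textit{optimal} for $x$. For instance, $N_{H/p}$ is the norm of $\ell_p$. We call a functional $\Theta$ \textit{$\theta$-flat} if $\theta H+\Theta$ and $\theta H-\Theta$ are both concave. The next lemma is the discrete form of the known correspondence between lattices and their indicators (cf.\ \cite{Kalton1992}). We include its short proof.

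\begin{lemma}\label{Norms}
Let $\Theta$ be $\theta$-flat on $A$, where $0<\theta<1/2$. Then $N_{H/2+\Theta}$ is the norm of a sequence lattice $E[\Theta]$ with normalized unit vectors, and:
\begin{itemize}
\item[(a)] Every probability $\mu\in\MM(A)$ is optimal for some $x$ with $\supp x=\supp\mu$.
\item[(b)] $E[\Theta]$ is $r$-convex and $s$-concave with constants one, where $1/r=1/2+\theta$ and $1/s=1/2-\theta$. Its dual is $E[-\Theta]$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $G$ be a concave functional and $\mu$ a probability with support $S$. As $\mu$ is interior to the cone $\MM(S)$, there is $g\in\RR^S$ with $G(\nu)\le\langle\nu,g\rangle$ on $\MM(S)$ and equality at $\mu$. The vector $x=e^{-g}\chi_S$ has $N_G(x)=1$, and $\mu$ is optimal for it. This gives (a).

Now let $G$ be any functional such that $H-G$ is concave. We claim that
\begin{equation}\label{Duality}
N_G(x)=\max\{\langle|f|,|x|\rangle\colon N_{H-G}(f)\le1\}.
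\end{equation}
If $fx\neq0$, testing with $\mu=|fx|/\langle|f|,|x|\rangle$ gives $\langle|f|,|x|\rangle\le N_G(x)N_{H-G}(f)$. Conversely, let $\mu$ be optimal for $x$. The first paragraph provides $f\ge0$ with $N_{H-G}(f)=1$ and $\langle\mu,\log f\rangle=G(\mu)-H(\mu)$. By Jensen's inequality,
\[
\log\langle f,|x|\rangle\ge\langle\mu,\log(f|x|/\mu)\rangle=\log N_G(x),
\]
which proves \eqref{Duality}. In particular, $N_G$ is a lattice norm.

It follows that $N_{H/2+\Theta}$ and $N_{H/2-\Theta}$ are mutually dual lattice norms on $c_{00}(A)$. If $G=H/2\pm\Theta$, then $H-rG=r(\theta H\mp\Theta)$ is concave, so $N_{rG}$ is a norm. Since $N_G(x)^r=N_{rG}(|x|^r)$, both lattices are $r$-convex with constant one. By duality \cite[Proposition 1.d.4]{LT2}, both are $s$-concave with constant one. Hence they are reflexive, and $E[\Theta]^*=E[-\Theta]$.
\end{proof}

An \textit{interlaced system} will be a family of nonzero measures with
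\[
\mu_1<\nu_1<\dots<\mu_N<\nu_N,\qquad|\mu_k|=|\nu_k|=:m_k,\qquad\sum_km_k=1.
\]
If $<$ is replaced by $\preceq$, we speak of a \textit{weakly interlaced system}. Writing $\mu=\sum_k\mu_k$ and $\nu=\sum_k\nu_k$, we define the \textit{defect} of a functional $\Theta$ on the system by
\[
\Delta\Theta=\Bigl(\Theta(\mu)-\sum_k\Theta(\mu_k)\Bigr)-\Bigl(\Theta(\nu)-\sum_k\Theta(\nu_k)\Bigr).
\]

\begin{lemma}\label{Criterion}
Let $\Theta$ be as in Lemma~\ref{Norms}. Then
\[
\log\LS(E[\Theta])=\sup\Delta\Theta,\qquad\log\RS(E[\Theta])=\sup(-\Delta\Theta),
\]
where the suprema run over all interlaced systems.
\end{lemma}

\begin{proof}
Put $G=H/2+\Theta$. By \eqref{Grouping}, $\Delta G=\Delta\Theta$. Let $z=\sum_kz_k$ be a sum of disjointly supported nonzero vectors, and let $\rho=\sum_k\rho_k$ be a probability with $\supp\rho_k\subseteq\supp z_k$. Consider
\[
D(z,\rho)=\log\Vert z\Vert-\sum_k|\rho_k|\log\Vert z_k\Vert-G(\rho)+\sum_kG(\rho_k).
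\]
By the definition of the norm, $D(z,\rho)\le0$ if $\rho$ is optimal for $z$. Likewise, $D(z,\rho)\ge0$ if each $\rho_k$ is a multiple of a measure optimal for $z_k$.

Suppose that $(x_k)$ and $(y_k)$ satisfy \eqref{Interlaced}, and let $x$ and $y$ be their sums. Take $\mu$ optimal for $x$, let $\mu_k$ be its restriction to $\supp x_k$, and let $\nu_k$ be $|\mu_k|$ times a measure optimal for $y_k$. After discarding the null terms we have an interlaced system, and
\begin{equation}\label{Comparison}
\log\frac{\Vert x\Vert}{\Vert y\Vert}-\Delta G=D(x,\mu)-D(y,\nu).
\end{equation}
The right-hand side is non-positive, so $\log\LS\le\sup\Delta G$.

Conversely, start with an interlaced system. By Lemma~\ref{Norms}(a), choose $y$ with support $\supp\nu$ for which $\nu$ is optimal, and let $y_k$ be its restriction to $\supp\nu_k$. Choose $x_k$ with support $\supp\mu_k$ for which $\mu_k/m_k$ is optimal, scaled so that $\Vert x_k\Vert=\Vert y_k\Vert$. Now the right-hand side of \eqref{Comparison} is non-negative, so $\log\LS\ge\Delta G$. The formula for $\RS$ follows by reversing the order of $A$.
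\end{proof}

We next define the one-sided building block. Fix an even $n\ge8$. For $0\ne\alpha\in\RR_+^n$, let $S_i=(\alpha_1+\dots+\alpha_i)/|\alpha|$, and define the quantile function of $\alpha$ by $q_\alpha(t)=i/n$ for $S_{i-1}<t\le S_i$. Put
\[
\kappa(\alpha)=\int_0^1\frac{t}{t+q_\alpha(t)}\,dt,\qquad\psi(\alpha)=\frac{H(\alpha)\,\kappa(\alpha)}{\log n},
\]
and $\kappa(0)=\psi(0)=0$. Then $0\le\kappa\le1$, and $\psi$ is a functional on $\{1,\dots,n\}$. Let $\lambda$ be the uniform probability on $\{2,4,\dots,n\}$, and set $\eta=1/n$.

The following lemma is an analogue of \cite[Lemma 2.3]{AADK}. Attaching a block on the right never increases $\kappa$. Attaching a block of relative mass $\eta$ on the left can increase it by a multiple of $\eta\log(1/\eta)$.

\begin{lemma}\label{Concatenation}
Let $\alpha,\beta,\beta',\gamma\in\RR_+^n$.
\begin{itemize}
\item[(a)] If $\alpha\preceq\gamma$ are nonzero, then $\kappa(\gamma)\le\kappa(\alpha+\gamma)\le\kappa(\alpha)$.
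\item[(b)] If $\alpha\preceq\beta\preceq\gamma$, $\alpha\preceq\beta'\preceq\gamma$ and $|\beta|=|\beta'|>0$, then
\[
|\kappa(\alpha+\beta+\gamma)-\kappa(\alpha+\beta'+\gamma)|\le\frac{|\beta|}{|\alpha+\beta+\gamma|}.
\]
\item[(c)] The number $g:=\kappa(\eta\ee_1+(1-\eta)\lambda)-\kappa(\lambda)$ is non-negative, and $g\ge\eta(\frac{1}{100}\log n-1)$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a), the normalized distribution function of $\alpha+\gamma$ is a convex combination of those of $\alpha$ and $\gamma$, so $q_\alpha\le q_{\alpha+\gamma}\le q_\gamma$. In (b), the two quantile functions agree outside an interval of length $|\beta|/|\alpha+\beta+\gamma|$.

In (c), $g\ge0$ by (a). Write $q=q_\lambda$, so that $t\le q(t)\le t+2/n$. Dropping the integral over $(0,\eta)$ and changing variables, we get
\[
\kappa(\eta\ee_1+(1-\eta)\lambda)\ge(1-\eta)\int_0^1\frac{t+\eta(1-t)}{t+\eta(1-t)+q(t)}\,dt.
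\]
The last integrand exceeds $t/(t+q(t))$ by
\[
\frac{\eta(1-t)\,q(t)}{(t+q(t))\,(t+q(t)+\eta(1-t))}.
\]
This is non-negative, and it is at least $\eta/(24t)$ for $2/n\le t\le1/2$. Therefore $g\ge(1-\eta)\frac{\eta}{24}\log(n/4)-\eta$. Since $n\ge8$, we have $1-\eta\ge7/8$ and $\log(n/4)\ge\frac13\log n$, and (c) follows.
\end{proof}

\begin{lemma}\label{Flat}
The functional $\psi$ is $13$-flat.
\end{lemma}

\begin{proof}
By continuity and homogeneity it suffices to work on the open simplex. Fix a point $\alpha$ there and $h\in\RR^n$ with $\sum_ih_i=0$. Dots denote derivatives at $\alpha$ in the direction $h$. Put $V=\sum_ih_i^2/\alpha_i$. Then $\ddot H=-V$, so we must show that $|\ddot\psi|\le13V$.

Separating the indices with $\alpha_i\le n^{-2}$ from the others, we see that $\sum_i\alpha_i\log^2\alpha_i\le9\log^2n$. By the Cauchy--Schwarz inequality,
\[
|\dot H|=\Bigl|\sum_ih_i\log\alpha_i\Bigr|\le3\sqrt V\log n.
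\]

Let $\varphi(z)=e^z/(1+e^z)$, so that $|\varphi'|\le1/4$ and $|\varphi''|\le1/4$. We have
\[
\kappa(\alpha)=\sum_{i=1}^n\alpha_i\int_0^1\varphi\Bigl(\log\frac{n(S_{i-1}+\sigma\alpha_i)}{i}\Bigr)\,d\sigma.
\]
Define $\xi(t)=h_i/\alpha_i$ on $(S_{i-1},S_i]$ and $\zeta(t)=t^{-1}\int_0^t\xi$. Then $\int_0^1\xi^2=V$, and $\int_0^1\zeta^2\le4V$ by Hardy's inequality. For $t=S_{i-1}+\sigma\alpha_i$, the first two derivatives of $\log t$ in the direction $h$ are $\zeta(t)$ and $-\zeta(t)^2$. Differentiating under the integral sign gives
\[
|\dot\kappa|\le\int_0^1\Bigl(|\xi|+\frac{|\zeta|}4\Bigr)\le\frac32\sqrt V,\qquad
|\ddot\kappa|\le\int_0^1\frac{|\xi\zeta|+\zeta^2}{2}\le3V.
\]
As $H\le\log n$, the product rule yields
\[
|\ddot\psi|\log n\le V+9V\log n+3V\log n\le13V\log n.\qedhere
\]
\end{proof}

We now repeat $\psi$ at $n$ scales. Order $\Omega=\{1,\dots,n\}^n$ lexicographically and identify it with $\{1,\dots,n^n\}$. A \textit{cell of generation} $\ell$, where $0\le\ell<n$, is the set of all words with a given prefix of length $\ell$. It is an interval, and it splits into $n$ consecutive \textit{children} $Q_1,\dots,Q_n$, which are cells or single points. For $\mu\in\MM(\Omega)$ put
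\[
\mu[Q]=(\mu(Q_i))_{i=1}^n,\qquad\Psi(\mu)=\sum_{Q\text{ cell}}\psi(\mu[Q]).
\]
We abbreviate $H_Q(\mu)=H(\mu[Q])$ and $\kappa_Q(\mu)=\kappa(\mu[Q])$. By \eqref{Grouping}, for each cell $T$ and each point $b\in\Omega$,
\begin{equation}\label{Chain}
\sum_{Q\subseteq T}H_Q(\mu)=H(\mu|_T),\qquad\sum_{Q\ni b}H_Q(\mu)\le2|\mu|\log n.
\end{equation}
Indeed, the second sum is the entropy of $\mu$ relative to a partition into $n(n-1)+1$ sets. The identity in \eqref{Chain} and Lemma~\ref{Flat} show that $\Psi$ is $13$-flat and that
\begin{equation}\label{PsiBound}
0\le\Psi(\mu)\le\frac{H(\mu)}{\log n}\le n|\mu|.
\end{equation}

The next lemma estimates the effect of collapsing one block to a point.

\begin{lemma}\label{OneMove}
Let $u,w,v\in\MM(\Omega)$ with $m=|w|>0$, and let $c\in\Omega$. Put $\rho=u+w+v$ and $\rho'=u+m\ee_c+v$. Let $T$ be the smallest cell containing $c$ and $\supp w$, and set
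\[
K=5m+\frac{2m}{\log n}\log\frac{e\,\rho(T)}{m}.
\]
\begin{itemize}
\item[(a)] If $u\preceq w\preceq\ee_c\preceq v$, then $\Psi(\rho)-\Psi(w)-\Psi(\rho')\le K$.
\item[(b)] If $u\preceq\ee_c\preceq w\preceq v$, then $\Psi(\rho)-\Psi(w)-\Psi(\rho')\ge-K$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For each cell $Q$ put
\begin{align*}
d_Q&=H_Q(\rho)\kappa_Q(\rho)-H_Q(w)\kappa_Q(w)-H_Q(\rho')\kappa_Q(\rho'),\\
i_Q&=H_Q(\rho)-H_Q(u+v)-H_Q(w)\ge0.
\end{align*}
If $Q\not\subseteq T$, then $\rho[Q]=\rho'[Q]$ and $H_Q(w)=0$, so $d_Q=0$. Assume that $Q\subseteq T$, and let $b=\min\supp w$.

Suppose first that $c\notin Q$. If $w(Q)=0$, then $d_Q=0$. Otherwise $Q$ lies to the left of $c$, so $\rho=u+w$ and $\rho'=u$ on $Q$. If $u(Q)=0$, then again $d_Q=0$. In the remaining case $b\in Q$, and $\kappa_Q(\rho)\le\kappa_Q(u)$ by Lemma~\ref{Concatenation}(a). Hence
\[
d_Q\le\bigl(H_Q(\rho)-H_Q(u)\bigr)\kappa_Q(\rho)\le i_Q+H_Q(w).
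\]

Suppose now that $c\in Q$, and let $Q'$ be the child of $Q$ containing $c$. We may assume that $\rho(Q)>0$, since otherwise $d_Q=0$. Put $\rho''=u+w(Q)\ee_c+v$. Lemma~\ref{Concatenation}(b), applied to the part of $w$ in $Q\setminus Q'$, gives
\[
\kappa_Q(\rho)\le\kappa_Q(\rho'')+\frac{w(Q\setminus Q')}{\rho(Q)}.
\]
Moreover, $\kappa_Q(\rho'')\le\kappa_Q(\rho')$. This is trivial if $w(Q)=m$. If $w(Q)<m$, then $u(Q)=0$, so $\rho'[Q]$ is obtained from $\rho''[Q]$ by attaching mass on the left, and Lemma~\ref{Concatenation}(a) applies. Since $H_Q(\rho)\le\rho(Q)\log n$ and $H_Q(\rho')\ge H_Q(u+v)$, we obtain
\begin{align*}
d_Q&\le w(Q\setminus Q')\log n+\bigl(H_Q(\rho)-H_Q(\rho')\bigr)\kappa_Q(\rho')\\
&\le w(Q\setminus Q')\log n+i_Q+H_Q(w).
\end{align*}

We add these estimates. The sets $Q\setminus Q'$ are pairwise disjoint. The terms $H_Q(w)$ occur only for cells containing $b$ or $c$, so by \eqref{Chain} they contribute at most $4m\log n$. By \eqref{Chain} and \eqref{Mixing},
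\[
\sum_{Q\subseteq T}i_Q\le J:=m\log\frac{e\,\rho(T)}m.
\]
Consequently,
\begin{equation}\label{Sharper}
\Psi(\rho)-\Psi(w)-\Psi(\rho')=\frac1{\log n}\sum_Qd_Q\le5m+\frac J{\log n}.
\end{equation}

(b) The proof of \eqref{Sharper} used only that $0\le\kappa\le1$ and that $\kappa$ satisfies parts (a) and (b) of Lemma~\ref{Concatenation}. The function $1-\kappa$ has these properties for the reversed order. Using it in place of $\kappa$ replaces $\Psi$ by $H/\log n-\Psi$. Thus
\[
\frac{H(\rho)-H(w)-H(\rho')}{\log n}-\bigl(\Psi(\rho)-\Psi(w)-\Psi(\rho')\bigr)\le5m+\frac J{\log n}.
\]
By \eqref{Grouping} and \eqref{Mixing},
\[
H(\rho)-H(\rho')=H(\rho|_T)-H(\rho'|_T)\ge H(w)-J,
\]
and (b) follows.
\end{proof}

\begin{proposition}\label{Defects}\
\begin{itemize}
\item[(a)] Every weakly interlaced system on $\Omega$ satisfies $\Delta\Psi\le22$.
\item[(b)] There is a weakly interlaced system of point masses on $\Omega$, with $\nu_k<\mu_{k+1}$ for all $k$, such that $-\Delta\Psi\ge\frac1{500}\log n-2$.
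\end{itemize}
\end{proposition}

\begin{proof}
(a) Let $c_k=\max\supp\mu_k$ and $\omega=\sum_km_k\ee_{c_k}$. Pass from $\mu$ to $\omega$ by replacing $\mu_k$ with $m_k\ee_{c_k}$, one index at a time. Only the set $I$ of indices with $\mu_k\ne m_k\ee_{c_k}$ matters. For $k\in I$, let $T_k$ be the cell given by Lemma~\ref{OneMove} at that step. All intermediate measures are dominated by $\mu+\omega$, and we put $M_k=(\mu+\omega)(T_k)$.

The interval spanned by $c_k$ and $\supp\mu_k$ contains two consecutive points lying in different children of $T_k$. Two of these intervals share at most one point. So each cell equals $T_k$ for at most $n-1$ indices $k\in I$. As there are $n$ generations, $\sum_{k\in I}M_k\le2n^2$. If $I\neq\emptyset$ and $t=\sum_{k\in I}m_k$, Jensen's inequality gives
\[
\sum_{k\in I}m_k\log\frac{eM_k}{m_k}\le t\log\frac{2en^2}t\le\log(2en^2)\le3\log n.
\]
By Lemma~\ref{OneMove}(a),
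\[
\Psi(\mu)-\sum_k\Psi(\mu_k)-\Psi(\omega)\le11.
\]
The same count applies when each $\nu_k$ is replaced with $m_k\ee_{c_k}$. This time Lemma~\ref{OneMove}(b) gives
\[
\Psi(\nu)-\sum_k\Psi(\nu_k)-\Psi(\omega)\ge-11.
\]
Subtracting proves (a).

(b) Call a cell or a point \textit{even} if all the letters of the word defining it are even. We define a probability $\nu$ from the top down. The cell $\Omega$ divides its mass equally among its even children. Every other even cell places the fraction $\eta$ of its mass at its first point, and divides the rest equally among its even children. Even points keep the mass they receive.

Let $\mu$ be obtained by moving each atom placed at the first point of an even cell one step to the left. The atoms at even points stay where they are. A moved atom lands on a word in which an odd letter is followed by the letter $n$, and no such word belongs to $\supp\nu$. So, if $(\mu_k)$ and $(\nu_k)$ list the atoms of $\mu$ and $\nu$ in increasing order, then $|\mu_k|=|\nu_k|$ and $\mu_k\preceq\nu_k<\mu_{k+1}$. In particular,
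\[
H(\mu)=H(\nu),\qquad-\Delta\Psi=\Psi(\nu)-\Psi(\mu).
\]

A cell that is not even contains at most one atom of each measure, so it contributes nothing to $H$ or $\Psi$. Let $\lambda'$ be the uniform probability on $\{1,3,\dots,n-1\}$. For an even cell $Q$, the vector $\mu[Q]$ is proportional to $\lambda$ or to $(1-\eta)\lambda+\eta\lambda'$. Its quantile function differs from $q_\lambda$ on a set of measure at most $\eta$. Hence
\[
\Psi(\mu)\le(\kappa(\lambda)+\eta)\frac{H(\mu)}{\log n}\le\kappa(\lambda)\frac{H(\nu)}{\log n}+1.
\]

On the other hand, $\nu[\Omega]=\lambda$, and $\nu[Q]=\nu(Q)(\eta\ee_1+(1-\eta)\lambda)$ for every other even cell $Q$. With $g$ as in Lemma~\ref{Concatenation}(c),
\[
\Psi(\nu)=\kappa(\lambda)\frac{H(\nu)}{\log n}+\frac g{\log n}\sum_{Q\ne\Omega}H_Q(\nu).
\]
The even cells of generation $\ell\ge1$ have total mass $(1-\eta)^{\ell-1}$. Therefore
\[
\sum_{Q\ne\Omega}H_Q(\nu)\ge\sum_{\ell=1}^{n-1}(1-\eta)^\ell\log\frac n2\ge\frac{n-1}e\log\frac n2\ge\frac{n\log n}5.
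\]
We conclude that $\Psi(\nu)-\Psi(\mu)\ge gn/5-1\ge\frac1{500}\log n-2$.
\end{proof}

The lattices $E[\varepsilon\Psi]$ already have the required shift constants. To control coordinate translations as well, which we will need in Section~\ref{Couples}, we stretch $\Omega$ and average.

\begin{proof}[Proof of Theorem~\ref{Finite}]
Let $B_n=\{1,\dots,2n^{n+2}\}$. For $j\ge0$ define a non-decreasing map $\pi_j\colon B_n\to\Omega$ by
\[
\pi_j(a)=\min\Bigl\{n^n,\Bigl\lceil\frac{a+j}{2n^2}\Bigr\rceil\Bigr\}.
\]
Denote by $\pi_j\mu$ the image of a measure $\mu$, and put
\[
\Theta_n(\mu)=\frac1{n^2}\sum_{j=0}^{n^2-1}\Psi(\pi_j\mu).
\]
By \eqref{Grouping}, $\mu\mapsto H(\mu)-H(\pi_j\mu)$ is concave. So $\Theta_n$ is $13$-flat, and we may define $F_n=E[\varepsilon\Theta_n]$.

Each $\pi_j$ maps interlaced systems to weakly interlaced systems. Thus $\Delta\Theta_n\le22$ by Proposition~\ref{Defects}(a), and $\LS(F_n)\le e^{22\varepsilon}$ by Lemma~\ref{Criterion}.

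For $0\le j<n^2$, the map $\pi_j$ sends both $2n^2(b-1)+1$ and $2n^2(b-1)+2$ to $b\in\Omega$. Lift the atoms $\mu_k$ of Proposition~\ref{Defects}(b) to points of the first kind, and the atoms $\nu_k$ to points of the second kind. The result is an interlaced system on $B_n$ with $-\Delta\Theta_n\ge\frac1{500}\log n-2$. Lemma~\ref{Criterion} gives the bound for $\RS(F_n)$.

Finally, let $k\ge1$, and let $\mu$ and $\tau^k\mu$ be probabilities on $B_n$. Then $\pi_j\tau^k\mu=\pi_{j+k}\mu$. Cancelling common terms and using \eqref{PsiBound}, we get
\[
|\Theta_n(\tau^k\mu)-\Theta_n(\mu)|\le\min\{n,k/n\}\le\sqrt k.
\]
The last assertion follows from the definition of the norm.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainTheorem}]
Partition $\NN$ into consecutive copies of the intervals $B_8,B_{10},B_{12},\dots$, which we call blocks, and put
\[
\Theta(\mu)=\sum_n\Theta_n(\mu|_{B_n}).
\]
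By \eqref{Grouping}, $\Theta$ is $13$-flat and, for $0<\varepsilon<1/26$, the lattice $E=E[\varepsilon\Theta]$ is the $\ell_2$-sum of the lattices $F_n$. In particular, $\RS(E)=\infty$.

Let $(x_k)$ and $(y_k)$ satisfy \eqref{Interlaced} in $E$. Let $I$ be the set of indices $k$ for which $x_k+y_k$ is supported in a single block. Working in each block separately, we get
\[
\Bigl\Vert\sum_{k\in I}x_k\Bigr\Vert\le e^{22\varepsilon}\Bigl\Vert\sum_{k\in I}y_k\Bigr\Vert.
\]
Each block meets the support of $x_k+y_k$ for at most two indices $k\notin I$. Hence
\[
\Bigl\Vert\sum_{k\notin I}x_k\Bigr\Vert^2\le2\sum_{k\notin I}\Vert x_k\Vert^2=2\sum_{k\notin I}\Vert y_k\Vert^2\le4\Bigl\Vert\sum_{k\notin I}y_k\Bigr\Vert^2.
\]
Thus $\LS(E)<\infty$. By Lemma~\ref{Criterion}, $C=\sup\Delta\Theta$ is finite and $\LS(E)=e^{C\varepsilon}$. Since $E^*=E[-\varepsilon\Theta]$, the same lemma shows that passing to $E^*$ exchanges the two shift constants. So (a) holds for small $\varepsilon$. Part (b) holds for small $\varepsilon$ by Lemma~\ref{Norms}(b) and \cite[Proposition 1.d.5 and Theorem 1.f.1]{LT2}.

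To prove (c), let $k\ne0$ and write $x=x'+x''$, where $x'$ collects the coordinates that $\tau^k$ keeps in their block. Then $\Vert\tau^kx'\Vert\le e^{\sqrt{|k|}}\Vert x\Vert$. Both $x''$ and $\tau^kx''$ have at most $|k|$ nonzero coordinates in each block, so
\[
\Vert\tau^kx''\Vert\le\sqrt{|k|}\,\Vert x''\Vert_2\le|k|\,\Vert x''\Vert.\qedhere
\]
\end{proof}

If $d=\dim F_n$, then $\log d\le n^2$, so $\RS(F_n)$ is at least a constant times a positive power of $\log d$. Apart from the value of the exponent, this growth cannot be improved.

\begin{proposition}
Every sequence lattice $F$ of finite dimension $d\ge2$ satisfies
\[
\RS(F)\le(2\LS(F)+1)(2+\log_2d).
\]
\end{proposition}

\begin{proof}
Let $(x_k)$ and $(y_k)$ satisfy \eqref{Interlaced}, with $\Vert\sum_kx_k\Vert=1$. The vectors $y_k$ of norm at most $1/d$ have a sum of norm at most $1$. Divide the other indices into at most $1+\log_2d$ classes, within each of which the norms differ by a factor of at most $2$. If $k_1<\dots<k_t$ is one class, then
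\[
y_{k_1}<x_{k_2}<y_{k_2}<\dots<y_{k_{t-1}}<x_{k_t},\qquad\Vert y_{k_i}\Vert\le2\Vert x_{k_{i+1}}\Vert.
\]
Hence $\Vert\sum_{i\le t}y_{k_i}\Vert\le2\LS(F)+1$. It remains to add over the classes.
\end{proof}

\section{Calder\'on couples of rearrangement invariant spaces}\label{Couples}

\noindent Calder\'on \cite{Calderon} and Mityagin \cite{Mityagin} showed that the interpolation spaces between $L_1$ and $L_\infty$ are determined by the $K$-functional. A Banach couple $(X,Y)$ is accordingly called a \textit{Calder\'on couple} if, whenever $f,g\in X+Y$ satisfy $K(t,g)\le K(t,f)$ for all $t>0$, some linear operator that is bounded on both $X$ and $Y$ maps $f$ to $g$. Here
\[
K(t,f)=\inf\{\Vert f_0\Vert_X+t\Vert f_1\Vert_Y\colon f=f_0+f_1\}.
\]

Let $X$ be an Orlicz space on $[0,1]$ with nontrivial Boyd indices. By Theorem~\ref{Known}, the pairs $(L_1,X)$ and $(X,L_\infty)$ are either both Calder\'on couples or both fail to be. We show that this is false for r.i.\ spaces in general.

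Recall that $f^{**}(t)=t^{-1}\int_0^tf^*$, where $f^*$ is the decreasing rearrangement of $|f|$. The dilation operators are $D_sf(t)=f(t/s)$, with $f$ extended by zero outside $[0,1]$. The Boyd indices $p_X\le q_X$ are the limits of $\log s/\log\Vert D_s\Vert$ as $s\to\infty$ and as $s\to0$, respectively. The following passage from sequence lattices to r.i.\ spaces is of a standard kind (cf.\ \cite{Kalton1993}).

\begin{proposition}\label{Transfer}
Let $1<p<\infty$. Let $F$ be a reflexive sequence lattice on $\NN$ with normalized unit vectors, on which the translations are bounded and satisfy $\log\Vert\tau^k\Vert=o(|k|)$ as $|k|\to\infty$. Then
\[
\Vert f\Vert_X=\bigl\Vert\bigl(2^{-k/p}f^{**}(2^{-k})\bigr)_{k=1}^\infty\bigr\Vert_F
\]
defines an r.i.\ space $X$ on $[0,1]$ with $p_X=q_X=p$. It is stretchable if and only if $F$ has the LSP, and compressible if and only if $F$ has the RSP.
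\end{proposition}

\begin{proof}
The formula defines a rearrangement invariant norm because $f\mapsto f^{**}$ is sublinear. The norm is finite on $L_\infty$, it dominates $2^{-1/p}\Vert f\Vert_1$, and it inherits the Fatou property from $F$.

We have $(D_sf)^{**}(t)\le f^{**}(t/s)$, and $f^{**}(t)=\Vert f\Vert_1/t$ for $t\ge1$. Thus, for $j\in\NN$,
\begin{align*}
\Vert D_{2^j}f\Vert_X&\le2^{j/p}\Vert\tau^{-j}\Vert\,\Vert f\Vert_X,\\
\Vert D_{2^{-j}}f\Vert_X&\le2^{-j/p}\Vert\tau^j\Vert\,\Vert f\Vert_X+\sum_{k=1}^j2^{k-j-k/p}\Vert f\Vert_1\\
&\le2^{-j/p}(\Vert\tau^j\Vert+C_p)\Vert f\Vert_X.
\end{align*}
It follows that $p\le p_X\le q_X\le p$.

Let $\xi\in c_{00}$ and $f=\sum_k2^{k/p}\xi_k\chi_{[2^{-k},2^{1-k})}$. With $\beta=\min\{1/p,1-1/p\}$,
\[
|\xi_j|\le2^{-j/p}f^{**}(2^{-j})\le\sum_k2^{-\beta|j-k|}|\xi_k|,\qquad j\in\NN.
\]
Since $\sum_{k\in\ZZ}2^{-\beta|k|}\Vert\tau^k\Vert<\infty$, the norms $\Vert f\Vert_X$ and $\Vert\xi\Vert_F$ are equivalent. So, up to an equivalent norm and a rescaling of the unit vectors, $E_X$ is $F$ with the order reversed. Renorming and rescaling preserve both shift properties, and reversing the order exchanges them.
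\end{proof}

\begin{theorem}
For each $1<p<\infty$ there are r.i.\ spaces $X_p$ and $Y_p$ on $[0,1]$, with both Boyd indices equal to $p$, that have the following properties.
\begin{itemize}
\item[(a)] $X_p$ is stretchable but not compressible. The pair $(X_p,L_q)$ is a Calder\'on couple for every $p<q\le\infty$, while $(L_r,X_p)$ is not one for any $1\le r<p$.
\item[(b)] $Y_p$ is compressible but not stretchable. The pair $(L_r,Y_p)$ is a Calder\'on couple for every $1\le r<p$, while $(Y_p,L_q)$ is not one for any $p<q\le\infty$.
\item[(c)] If $p<q<\infty$, then $(X_p,Y_q)$ is a Calder\'on couple in which neither space is elastic, and $(Y_p,X_q)$ is not a Calder\'on couple.
\end{itemize}
\end{theorem}

\begin{proof}
Let $E$ be the lattice of Theorem~\ref{MainTheorem}. The adjoint of $\tau^k$ is $\tau^{-k}$, so $E$ and $E^*$ both satisfy the hypotheses of Proposition~\ref{Transfer}. Let $X_p$ and $Y_p$ be the spaces obtained from $E$ and $E^*$, respectively. Then $X_p$ is stretchable and not compressible, and $Y_p$ is compressible and not stretchable. The Lebesgue spaces are elastic, so the remaining assertions follow from Theorem~\ref{Known}(c).
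\end{proof}

\end{document}
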